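\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{Divergence-free framings of three-manifolds via Dirac operators with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin showed that every closed orientable Riemannian three-manifold has a framing by divergence-free vector fields which are pointwise orthogonal and of equal length. His argument rests on theorems of Dahl and Hermann about the eigenspinors of generic metrics. We give a short proof that uses neither theorem. The metric stays fixed, and we remove the zeros of a single solution of the Dirac equation $D\psi=f\psi$ by varying the real function $f$.
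\end{abstract}

\maketitle

A \emph{framing} of a three-manifold is a triple of vector fields forming a basis of each tangent space. Topology puts no obstruction to finding one.

\begin{thm}[Stiefel \cite{Sti}]\label{stiefel}
The tangent bundle of a closed orientable three-manifold is trivial.
\end{thm}

Gromov \cite[p.~182]{Gro} proved by convex integration that the three fields can be chosen to preserve any given volume form. Bryant \cite[Remark 3]{Bry} asked for which Riemannian metrics they can be both divergence-free and orthonormal. The following theorem of Lin, which implies Gromov's existence statement, says that this is always possible if their common length is allowed to vary.

\begin{thm}[Lin \cite{Lin}]\label{main}
Let $(Y,g)$ be a closed orientable Riemannian three-manifold. There are smooth divergence-free vector fields $X_1,X_2,X_3$ on $Y$ which at each point are mutually orthogonal and have a common non-zero length.
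\end{thm}

Lin builds the $X_a$ from a nowhere vanishing eigenspinor. The difficult step is to find such a spinor, and for this he quotes two results about a generic metric in a conformal class: the non-zero Dirac eigenvalues are simple (Dahl \cite{Dah}), and the corresponding eigenspinors have no zeros (Hermann \cite{Her}). The purpose of this note is to prove Theorem \ref{main} without these results. Apart from Theorem \ref{stiefel}, we use only basic elliptic theory, Aronszajn's unique continuation theorem and Sard's theorem.

The passage from spinors to framings is Lin's, as is the observation that the eigenvalue may be replaced by a real function; for spinors of constant length see also Moroianu and Semmelmann \cite{MS}. The plan of combining transversality, the pole of a Green's function and unique continuation is Hermann's, in the tradition of Uhlenbeck \cite{Uhl}. Three changes make the argument short. First, we vary a potential instead of the metric, so all our operators act on functions $Y\to\HH$ and differ by scalars. Second, we never show that an eigenvalue is simple: it is enough to work where the multiplicity is smallest (a familiar device, compare \cite{Mai}). Third, we only ask each perturbation to raise by one the least rank of the derivative of the spinor at its zeros. For this, Hermann's expansion of the Green's function can be replaced by the Euclidean Cauchy kernel and the fact that $|y|^{-2}$ is not square integrable near $0\in\R^3$.

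\subsection*{Preliminaries on Dirac operators with potential}
We may assume that $Y$ is connected. Write $\sigma_1,\sigma_2,\sigma_3$ for the quaternions $i,j,k$, and give $\HH$ the inner product $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. Theorem \ref{stiefel} and the Gram--Schmidt process provide an orthonormal framing $e_1,e_2,e_3$. We use it to identify each tangent space with $\IM\HH$, sending $e_a$ to $\sigma_a$. A \emph{spinor} is a smooth map $\psi:Y\to\HH$. For $f\in C^\infty(Y,\R)$, set
\[
D\psi=\sum_{a=1}^3\sigma_a\Big(e_a(\psi)+\tfrac12\Div(e_a)\,\psi\Big),\qquad D_f=D-f,\qquad K_f=\ker D_f .
\]
(The operator $D$ is the spin Dirac operator plus a real function, but we will not need this.) Note that $D_f$ commutes with right multiplication by constant quaternions. In particular it is complex linear, with $i$ acting on the right. Dimensions will always be real.

Any two spinors satisfy
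\begin{equation}\label{green}
\Div\IM(\varphi\bar\psi)=\langle\varphi,D_f\psi\rangle-\langle D_f\varphi,\psi\rangle .
\end{equation}
Indeed, the components of $\IM(\varphi\bar\psi)$ are $u_a=\langle\varphi,\sigma_a\psi\rangle$, its divergence is $\sum_a\big(e_a(u_a)+u_a\Div e_a\big)$, and left multiplication by $\sigma_a$ is skew-adjoint.

By \eqref{green}, $D_f$ is formally self-adjoint. It is elliptic, since $D_f^2$ agrees with the Laplacian $-\sum_a e_a^2$ up to terms of order at most one. The following standard facts therefore apply.

\begin{itemize}
\item \emph{Elliptic theory} \cite[\S III.5]{LM}. The operator $D_f$ has discrete real spectrum, and its eigenspaces are finite-dimensional, consist of smooth spinors and span $L^2$. A spinor has the form $D_f\varphi$, with $\varphi$ smooth, exactly when it is $L^2$-orthogonal to $K_f$. Moreover, by the elliptic estimate and the Sobolev embedding $H^1\subset L^6$,
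\begin{equation}\label{estimate}
\|\varphi\|_{L^6}\le C\|D_f\varphi\|_{L^2}\qquad\text{for }\varphi\perp K_f .
\end{equation}
\item \emph{Unique continuation} (\cite{Aro}; see \cite{Bar} for this form). Consider a linear second-order system with smooth coefficients on a connected Riemannian manifold, whose principal part is the Laplacian acting componentwise. A smooth solution vanishing to infinite order at a point is identically zero. In particular, a non-zero element of $K_f$ has non-zero Taylor series at every point.
\end{itemize}

\subsection*{From spinors to framings}
In this notation, Lin's construction reads as follows.

\begin{lemma}\label{frame}
If $\psi\in K_f$ has no zeros, the vector fields $X_a=\psi\sigma_a\bar\psi$ satisfy the conclusion of Theorem \ref{main}.
\end{lemma}

\begin{proof}
The $X_a$ are imaginary, and $\langle X_a,X_b\rangle=|\psi|^4\delta_{ab}$. Both $\psi$ and $\psi\sigma_a$ lie in $K_f$, so \eqref{green} with $\varphi=\psi\sigma_a$ gives $\Div X_a=0$.
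\end{proof}

\subsection*{Deforming solutions}
Since $D$ has eigenvalues, some of the spaces $K_f$ are non-zero. Let $m$ be the smallest positive value of $\dim K_f$, as $f$ ranges over $C^\infty(Y,\R)$. A \emph{solution} is a pair $(f,\psi)$ with $0\neq\psi\in K_f$, and we call it \emph{minimal} if $\dim K_f=m$. A \emph{variation} of a solution $(f,\psi)$ is a spinor $\varphi$ satisfying the linearized equation
\[
D_f\varphi=h\psi\qquad\text{for some }h\in C^\infty(Y,\R).
\]
At a minimal solution, all variations come from actual deformations.

\begin{lemma}\label{deform}
Let $\varphi_1,\dots,\varphi_N$ be variations of a minimal solution $(f,\psi)$. Then there are minimal solutions $(f_t,\psi_t)$, for $t$ near $0$ in $\R^N$, such that $\psi_t(p)$ is smooth in $(t,p)$, $\psi_0=\psi$, and $\partial\psi_t/\partial t_n=\varphi_n$ at $t=0$.
\end{lemma}

\begin{proof}
Write $D_f\varphi_n=h_n\psi$, and put
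\[
L_t=D_f-\sum_n t_nh_n,\qquad \eta_t=\psi+\sum_n t_n\varphi_n .
\]
Choose $\varepsilon>0$ so that $0$ is the only eigenvalue of $D_f$ in $[-\varepsilon,\varepsilon]$. For small $t$, the spectral projection of $L_t$ for this interval is
\[
\Pi_t=\frac1{2\pi i}\oint_{|z|=\varepsilon}(z-L_t)^{-1}\,dz .
\]
It depends smoothly on $t$ as an operator on each Sobolev space $H^s$, and so has constant rank $m$. Every eigenspace of $L_t$ is of the form $K_{f'}$, and hence has dimension at least $m$. The image of $\Pi_t$ is therefore a single eigenspace $K_{f_t}$, of dimension $m$.

Set $\psi_t=\Pi_t\eta_t$. This is smooth in $(t,p)$, equals $\psi$ at $t=0$, and is non-zero for small $t$. Finally, $L_t\eta_t=-(\sum t_nh_n)(\sum t_n\varphi_n)$, so the spectral theorem gives
\[
\|\eta_t-\psi_t\|_{L^2}\le\varepsilon^{-1}\|L_t\eta_t\|_{L^2}=O(|t|^2).
\]
Thus $\psi_t$ and $\eta_t$ have the same first derivatives at $t=0$.
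\end{proof}

\subsection*{Geometry of the zeros}
The heart of the proof is that, at any zero, some variation points in a direction which the derivative of the spinor misses.

\begin{lemma}\label{key}
Let $(f,\psi)$ be a solution with $\psi(p)=0$. Then it has a variation $\varphi$ with $\varphi(p)\notin\im d\psi_p$.
\end{lemma}

\begin{proof}
Write $A=d\psi_p:\IM\HH\to\HH$, and suppose that $\varphi(p)\in\im A$ for every variation $\varphi$. Take normal coordinates $y\in\IM\HH=T_pY$ at $p$, so that $e_a=\partial_a+O(|y|)$. By unique continuation,
\[
\psi=P(y)+O(|y|^{d+1})
\]
for a non-zero homogeneous polynomial $P$ of degree $d\ge1$. We claim that
\begin{equation}\label{claim}
\langle yv,P(y)\rangle=0\qquad\text{for all }y\in\IM\HH\text{ and all }v\in(\im A)^\perp .
\end{equation}

Fix such a $v$. On $Y\setminus\{p\}$ define
\[
\Gamma=\chi\,\frac{yv}{|y|^3},\qquad R=D_f\Gamma,
\]
where $\chi$ is a cutoff function supported in the chart and equal to $1$ near $p$. As $\sum_a\sigma_a\partial_a(y/|y|^3)=0$ for $y\neq0$, we have $R=O(|y|^{-2})$, and so $R\in L^{6/5}$. For any spinor $\varphi$, the flux of $\IM(\Gamma\bar\varphi)$ out of the sphere $|y|=\rho$ tends to $4\pi\langle v,\varphi(p)\rangle$ as $\rho\to0$, because $\langle\Gamma\bar\varphi,y/|y|\rangle=\langle v,\varphi\rangle/|y|^2$ near $p$. If $\varphi$ is a variation, this limit is zero by assumption. Integrating \eqref{green} outside the sphere and letting $\rho\to0$, we get
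\begin{equation}\label{pair}
\int_Y\langle\Gamma,D_f\varphi\rangle=\int_Y\langle R,\varphi\rangle\qquad\text{for every variation }\varphi .
\end{equation}

Elements of $K_f$ are variations, so \eqref{pair} shows that $R$ is orthogonal to $K_f$. H\"older's inequality and \eqref{estimate} then give $|\int_Y\langle R,\varphi\rangle|\le C\|D_f\varphi\|_{L^2}$ for every spinor $\varphi$. By the Riesz representation theorem, there is $w\in L^2$ with $\int_Y\langle R,\varphi\rangle=\int_Y\langle w,D_f\varphi\rangle$ for every spinor $\varphi$. If $h\in C^\infty(Y,\R)$ and $h\psi\perp K_f$, we can solve $D_f\varphi=h\psi$, and \eqref{pair} becomes
\[
\int_Y h\,\langle\Gamma-w,\psi\rangle=0 .
\]
In other words, the left side is a linear functional of $h$ which vanishes on the common kernel of the functionals $h\mapsto\int_Yh\langle\kappa,\psi\rangle$, $\kappa\in K_f$. These form a finite-dimensional vector space, so it is one of them. Hence, for some $\kappa\in K_f$,
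\[
\langle\Gamma,\psi\rangle=\langle w+\kappa,\psi\rangle\qquad\text{almost everywhere.}
\]
Since $\psi=O(|y|^d)$, it follows that the function
\[
\frac{\langle\Gamma,\psi\rangle}{|y|^d}=\frac{\langle yv,P(y)\rangle}{|y|^{d+3}}+O(|y|^{-1})
\]
is square integrable near $p$. So is the error term. The leading term is homogeneous of degree $-2$ on $\R^3$, so it can be square integrable near $0$ only if it vanishes. This proves \eqref{claim}.

If $d\ge2$, then $A=0$ and \eqref{claim} holds for every $v\in\HH$. This forces $P=0$, a contradiction.

If $d=1$, then $P=A$. Choose a unit vector $v\perp\im A$, which exists because $\operatorname{rank}A\le3$. We can then write $A(y)=B(y)v$ for a linear map $B:\IM\HH\to\IM\HH$. Now \eqref{claim} reads $\langle y,B(y)\rangle=0$, so $B(y)=b\times y$ for some $b\in\IM\HH$. Evaluating $D_f\psi=0$ at $p$ gives
\[
0=\sum_a\sigma_aA(\sigma_a)=\sum_a\big(\sigma_a\times(b\times\sigma_a)\big)v=2bv .
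\]
Thus $b=0$, and again $P=0$, a contradiction.
\end{proof}

\subsection*{Proof of the main result}
Let $r\in\{0,\dots,4\}$ be the largest integer for which some minimal solution $(f,\psi)$ satisfies
\[
\operatorname{rank}d\psi_p\ge r\qquad\text{at every zero }p\text{ of }\psi,
\]
and fix such a solution. If $r=4$, then $\psi$ has no zeros because $\dim Y=3$, and Lemma \ref{frame} finishes the proof. Suppose then that $r\le3$.

For each zero $p$, Lemma \ref{key} gives a variation $\varphi$ such that $\im d\psi_q+\R\varphi(q)$ has dimension at least $r+1$ at $q=p$, and hence for all $q$ near $p$. The zero set is compact, so finitely many variations $\varphi_1,\dots,\varphi_N$ suffice for all zeros. Apply Lemma \ref{deform} to them, and consider
\[
\Psi:U\times Y\to\HH,\qquad\Psi(t,p)=\psi_t(p),
\]
where $U$ is a ball around $0\in\R^N$. The differential of $\Psi$ has rank at least $r+1$ at every zero of $\Psi$ in $\{0\}\times Y$. Since $Y$ is compact, after shrinking $U$ the same holds at every zero of $\Psi$.

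For each of the finitely many coordinate projections $\pi:\HH=\R^4\to\R^{r+1}$, let $M_\pi\subset U\times Y$ be the set of points where $\pi\Psi$ vanishes and has surjective differential. Each $M_\pi$ is a submanifold, and together they cover $\Psi^{-1}(0)$. By Sard's theorem, some $t\in U$ is a regular value of all the projections $M_\pi\to U$.

Let $p$ be a zero of $\psi_t$, and choose $\pi$ with $(t,p)\in M_\pi$. By the choice of $t$, the kernel of $d(\pi\Psi)_{(t,p)}$ projects onto $\R^N$. The restriction of $d(\pi\Psi)_{(t,p)}$ to $T_pY$ is therefore still surjective, so $\operatorname{rank}d(\psi_t)_p\ge r+1$. As $(f_t,\psi_t)$ is a minimal solution, this contradicts the choice of $r$. Hence $r=4$, and Theorem \ref{main} is proved.\qed

\begin{remark}
The map $\psi/|\psi|$ lifts to the unit quaternions the rotation taking $(e_a)$ to $(X_a/|X_a|)$, so these two framings induce the same spin structure. The framing $(e_a)$ was arbitrary, and we recover Lin's observation that every spin structure is realized in Theorem \ref{main}. We do not recover the stronger genericity statements of \cite{Dah} and \cite{Her}, since we produce only one potential and one spinor. Like the proof in \cite{Lin}, ours does not control the length of the $X_a$, and does not decide which homotopy classes of framings occur.
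\end{remark}

\end{document}
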